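\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\sH{{\mathfrak H}} \def\sK{{\mathfrak K}} \def\sL{{\mathfrak L}}
\def\sM{{\mathfrak M}} \def\sN{{\mathfrak N}} \def\sS{{\mathfrak S}}
\def\sE{{\mathfrak E}} \def\sF{{\mathfrak F}} \def\sd{{\mathfrak d}}
\def\dC{{\mathbb C}} \def\dR{{\mathbb R}} \def\dZ{{\mathbb Z}}
\def\cG{{\mathcal G}} \def\cH{{\mathcal H}} \def\cM{{\mathcal M}}
\def\cQ{{\mathcal Q}} \def\cZ{{\mathcal Z}} \def\bL{{\mathbf L}}
\def\rF{{\rm F}} \def\rK{{\rm K}}
\def\IM{{\rm Im\,}} \def\ran{{\rm ran\,}} \def\dom{{\rm dom\,}}
\def\cran{{\rm \overline{ran}\,}} \def\rank{{\rm rank\,}}
\def\dist{{\rm dist\,}} \def\diag{{\rm diag\,}}
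\def\uphar{{\upharpoonright\,}}
\def\wt{\widetilde} \def\wh{\widehat} \def\e{\varepsilon}

\begin{document}

\title[The Kre\u{\i}n--Ovcharenko inverse problem]
{The Kre\u{\i}n--Ovcharenko inverse problem\\ for infinite defect numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kre\u{\i}n and Ovcharenko announced four analytic conditions as a
description of the $Q$-functions attached to the Friedrichs and Kre\u{\i}n
extensions of a densely defined nonnegative operator. Arlinski\u{\i} and Hassi
showed that these conditions are not sufficient in general, and that they are
sufficient when the imaginary part of the function is positive definite. We
give necessary and sufficient conditions for arbitrary defect numbers. We also
prove that every function with the four original properties becomes such a
$Q$-function after the addition of one simple pole with an arbitrarily small
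trace class residue. Positive definiteness describes exactly the interior of
the set of these $Q$-functions. A theorem of Weyl--von Neumann type is obtained
for the underlying pairs of operators.
\end{abstract}
\maketitle

\section{Introduction}
{\bf Notations.} All Hilbert spaces are complex and separable, and subspaces
are closed. We write $\bL(\cH,\sH)$ for the bounded operators from $\cH$ to
$\sH$, $\cran T$ for the closure of the range of $T$, and $P_\sL$ for the
orthogonal projection onto $\sL$. An operator $T$ is positive definite if
$T\ge cI$ for some $c>0$. The singular numbers of a compact operator are
$s_1(T)\ge s_2(T)\ge\dots$, and $\|T\|_1$ is their sum. Ranks and dimensions
take values in $\{0,1,\dots,\infty\}$, and $\dR_+=[0,\infty)$.

\vskip 0.3cm
Let $S$ be a closed densely defined nonnegative operator in $\sH$ whose
Friedrichs and Kre\u{\i}n extensions are disjoint, $S_\rF\cap S_\rK=S$. For
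$a>0$ put $C_a=(S_\rK+aI)^{-1}-(S_\rF+aI)^{-1}$. The following notion is due to
M.G.~Kre\u{\i}n and I.E.~Ovcharenko; see \cite{KrO2} and \cite[Section 1]{AH}.

\begin{definition}\label{defQ}
Let $\wt S$ be $S_\rF$ or $S_\rK$. Suppose that injective operators
$\gamma(\lambda)\in\bL(\cH,\sH)$ and operators $Q(\lambda)\in\bL(\cH)$ satisfy
\begin{gather*}
\gamma(\lambda)-\gamma(z)=(\lambda-z)(\wt S-\lambda I)^{-1}\gamma(z),\qquad
\ran\gamma(-a)=\ran C_a^{1/2},\\
Q(\lambda)-Q(z)^*=(\lambda-\bar z)\gamma(z)^*\gamma(\lambda)
\end{gather*}
for $\lambda,z\in\dC\setminus\dR_+$ and $a>0$. Then $Q$ is a $Q_\rF$-function
of $S$ if $\wt S=S_\rF$ and $Q(x)\to0$ strongly as $x\uparrow0$. It is a
$Q_\rK$-function of $S$ if $\wt S=S_\rK$ and $Q(x)\to0$ strongly as
$x\downarrow-\infty$.
\end{definition}

When $S$ is not named, a $Q_\rF$- or $Q_\rK$-function means such a function of
some \textit{densely defined} $S$. The inverse problem is to describe these
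functions analytically. It was announced in \cite{KrO2} that the
$Q_\rF$-functions are precisely the members of the following class.

\begin{definition}\label{defS}
The class $\sS_\rF(\cH)$ consists of the $\bL(\cH)$-valued
Herglotz--Nevanlinna functions $\cM$, holomorphic on $\dC\setminus\dR_+$, such
that
\begin{enumerate}
\item $\cM(\lambda)^{-1}\in\bL(\cH)$ for all $\lambda\in\dC\setminus\dR_+$;
\item $\cM(x)\to0$ strongly as $x\uparrow0$;
\item $(\cM(x)h,h)\to-\infty$ as $x\downarrow-\infty$, for all $h\ne0$;
\item $x^{-1}\cM(x)\to0$ strongly as $x\downarrow-\infty$.
\end{enumerate}
\end{definition}

Yu.M.~Arlinski\u{\i} and S.~Hassi \cite{AH} disproved the announcement for
$\dim\cH=\infty$. Their realization theorem \cite[Theorem 6.4]{AH} attaches to
each $\cM\in\sS_\rF(\cH)$ a \textit{special pair} $\{\wt S_0,\wt S_1\}$ of
extensions of an operator $S$, whose domain may even be $\{0\}$. It also states
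that $S$ is densely defined and the pair is $\{S_\rF,S_\rK\}$ if
$\dim\cH<\infty$ or, more generally, if $\IM\cM(i)$ is positive definite. We
know of no wider sufficient condition in the literature. The parallel assertion
of \cite{KrO} for Hermitian contractions had been disproved in \cite{AHS}.
Functions of this type were later studied through exit space extensions in
\cite{AH2}, and the related geometry of operator ranges in \cite{AZ}.

In this paper the inverse problem is solved without a restriction on
$\IM\cM(i)$. For $\cM\in\sS_\rF(\cH)$, $h\in\cH$, and $x<0$, $x\neq-1$, put
\begin{equation}\label{omega}
G=\cM'(-1),\qquad
\omega(x,h)=\sup_{g\ne0}\frac{|(Gh,g)|^2}{|((\cM(x)-\cM(-1))g,g)|}.
\end{equation}
Theorem \ref{main} states that \textit{$\cM$ is a $Q_\rF$-function if and only
if, in addition to {\rm(1)--(4)}, for all $h\in\cH$}
\begin{enumerate}
\item[(5)] $\lim\limits_{x\downarrow-\infty}\omega(x,h)=0$;
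\item[(6)] $\lim\limits_{x\uparrow0}\omega(x,h)=-(\cM(-1)^{-1}Gh,Gh)$.
\end{enumerate}
For a general $\cM\in\sS_\rF(\cH)$ these two limits give the resolvent
differences between $\wt S_0$ and $S_\rF$ and between $S_\rK$ and $\wt S_1$. A
third limit gives the dimension of $(\dom S)^\perp$. All possible values of the
resulting three numbers are found in Theorem \ref{triples}. In particular,
neither (5) nor (6) can be omitted.

We then show that the announcement of Kre\u{\i}n and Ovcharenko is true up to
very small perturbations. \textit{For every $\cM\in\sS_\rF(\cH)$ there is
$T\ge0$, with singular numbers below any prescribed positive sequence, such
that $\cM(\lambda)+\lambda(1-\lambda)^{-1}T$ is a $Q_\rF$-function} (Theorem
\ref{repair}). A finite rank $T\ge0$ never turns a counterexample into a
$Q_\rF$-function. On the other hand, unless $\IM\cM(i)$ is positive definite, an
arbitrarily small $T$ of rank one turns $\cM$ into a counterexample (Theorem
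\ref{finite}). Moreover, a $Q_\rF$-function and a counterexample can agree to
infinite order at both $0$ and $-\infty$ (Theorem \ref{flat}). This explains why
(5) and (6) use data at an interior point. In the last section it is proved that
every special pair becomes the Friedrichs--Kre\u{\i}n pair of a densely defined
operator after an equally small change of the resolvent of $\wt S_1$ alone.

Conditions (5) and (6) are close in spirit to the limit criteria of
V.A.~Derkach and M.M.~Malamud for Weyl functions of ordinary boundary triplets
\cite{DM1,DM2}, whose imaginary parts are positive definite. The supremum in
\eqref{omega}, which is of the kind used in \cite{Kr,AN}, amounts to a
renormalization of $\cM-\cM(-1)$ to such a function. For renormalizations of
Weyl functions see \cite{DHM}. Our proofs use the shorted operators of
\cite{Kr} in place of boundary triplets.

\section{Preliminaries}

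\subsection{Operator ranges and shorted operators}
By the theorem of Douglas \cite{Doug}, for bounded operators the inclusion
$\ran A\subset\ran B$ is equivalent to $AA^*\le cBB^*$ for some $c$, and also to
$A=BZ$ for some bounded $Z$. In particular, $\ran(AA^*)^{1/2}=\ran A$.

Let $F\in\bL(\sH)$ be nonnegative and let $\sN$ be a subspace. The shorted
operator $F_\sN$ of Kre\u{\i}n \cite{Kr} satisfies
\begin{equation}\label{short}
(F_\sN f,f)=\inf_{\varphi\perp\sN}(F(f+\varphi),f+\varphi),\qquad
\ran F_\sN^{1/2}=\sN\cap\ran F^{1/2}.
\end{equation}
For positive definite $F$ it is a Schur complement, so that
$F_\sN\uphar\sN=(P_\sN F^{-1}\uphar\sN)^{-1}$.

\begin{lemma}\label{limit}
Let $F_\e\ge F\ge0$, where the operators $F_\e\in\bL(\sH)$ are positive definite
and $\|F_\e-F\|\to0$ as $\e\downarrow0$. Let $\Gamma\in\bL(\cH,\sH)$ be
injective with $\cran\Gamma=\sN$. Then
\[
\lim_{\e\downarrow0}\,\sup_{g\ne0}
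\frac{|(f,\Gamma g)|^2}{(F_\e^{-1}\Gamma g,\Gamma g)}=(F_\sN f,f),
\qquad f\in\sN .
\]
\end{lemma}
\begin{proof}
As $\ran\Gamma$ is dense in $\sN$, the supremum equals
\[
((P_\sN F_\e^{-1}\uphar\sN)^{-1}f,f)=((F_\e)_\sN f,f).
\]
By \eqref{short} this number lies between $(F_\sN f,f)$ and
$(F_\e(f+\varphi),f+\varphi)$ for each $\varphi\perp\sN$. Let $\e\downarrow0$ and
then take the infimum over $\varphi$.
\end{proof}

\subsection{Nonnegative selfadjoint extensions}
Let $S$ be a closed nonnegative operator or linear relation, and let
$\sN=\sH\ominus\ran(S+I)$. Put $R_\rF=(S_\rF+I)^{-1}$ and $R_\rK=(S_\rK+I)^{-1}$.
The mapping $\wt S\mapsto R=(\wt S+I)^{-1}$ is a bijection from the nonnegative
selfadjoint relations extending $S$ onto the operator interval $[R_\rF,R_\rK]$.
For $R$ in this interval
\begin{equation}\label{krein}
R-R_\rF=R_\sN,\qquad R_\rK-R=(I-R)_\sN .
\end{equation}
These are results of \cite{Kr}. They are stated in \cite[Sections 2.3, 2.4]{AH}
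in terms of the Cayley transform $2R-I$.

\subsection{Special pairs and their $Q$-functions}
Let $\wt S_0$ and $\wt S_1$ be nonnegative selfadjoint operators, let
$S=\wt S_0\cap\wt S_1$, and let $R_k=(\wt S_k+I)^{-1}$. Then
$\sN=\cran(R_1-R_0)$. The pair $\{\wt S_0,\wt S_1\}$ is \textit{special} if
$R_0\le R_1$ and
\begin{equation}\label{special}
\begin{split}
\ran(R_1-R_0)^{1/2}\cap\ran R_0^{1/2}&=\{0\},\\
\ran(R_1-R_0)^{1/2}\cap\ran(I-R_1)^{1/2}&=\{0\}.
\end{split}
\end{equation}
By \cite[Theorem 3.3]{AH} this means that the closed form of $\wt S_1$ extends
that of $\wt S_0$, and the closed form of $\wt S_0^{-1}$ extends that of
$\wt S_1^{-1}$. For a special pair write $D=R_1-R_0$ and define in $\sN$
\[
\wt\cQ_k(\lambda)=(-1)^{k+1}I_\sN+
(1+\lambda)D^{1/2}\bigl(I-(1+\lambda)R_k\bigr)^{-1}D^{1/2}\uphar\sN,
\quad k=0,1 .
\]
A \textit{realization} of a function $\cM$ is a special pair together with an
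isomorphism $Y:\cH\to\sN$ such that $\cM=Y^*\wt\cQ_0Y$. We use the following
part of \cite[Theorems 6.3 and 6.4]{AH}.

\begin{theorem}\label{AHthm}
For every special pair, $\wt\cQ_0\in\sS_\rF(\sN)$ and
$\wt\cQ_1=-\wt\cQ_0^{-1}$. Every $\cM\in\sS_\rF(\cH)$ has a realization in which
$S$ is simple, and hence $\ker S=\{0\}$.
\end{theorem}

If $S$ is as in Definition \ref{defQ}, then $\{S_\rF,S_\rK\}$ is a special pair,
and its functions $\wt\cQ_0$ and $\wt\cQ_1$ are a $Q_\rF$- and a
$Q_\rK$-function of $S$; see \cite[Section 1]{AH}. By the Douglas theorem the
operator $\gamma(-1)$ in Definition \ref{defQ} is unique up to an isomorphism on
the right, and it determines $\gamma$ and $Q$. Consequently,
\begin{equation}\label{allQ}
Y^*\wt\cQ_0Y\quad\text{and}\quad Y^*\wt\cQ_1Y,\qquad
Y:\cH\to\sN\ \text{an isomorphism},
\end{equation}
are all the $Q_\rF$- and all the $Q_\rK$-functions of $S$, respectively.

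Given any realization of $\cM$, put $\Gamma=D^{1/2}Y$. This operator is
injective and $\cran\Gamma=\sN$. Since $\cM(-1)=-Y^*Y$, we have
\begin{gather}
\cM(\lambda)-\cM(-1)=\Gamma^*(\zeta I-R_0)^{-1}\Gamma,\qquad
\zeta=(1+\lambda)^{-1},\label{diff}\\
G=\Gamma^*\Gamma,\qquad R_1-R_0=-\Gamma\cM(-1)^{-1}\Gamma^* .\label{GD}
\end{gather}
In particular $\IM\cM(i)=\Gamma^*(R_0^2+(I-R_0)^2)^{-1}\Gamma$, whence
\begin{equation}\label{ImG}
G\le\IM\cM(i)\le2G .
\end{equation}

\section{Models for special pairs of nonnegative selfadjoint operators}

The examples in \cite{AHS} and \cite[Section 4.1]{AH} are built from a
nonnegative contraction and a subspace. In this section we check that the same
construction gives all of $\sS_\rF(\cH)$.

\begin{definition}
A model is a pair $\{R,L\}$, where $R\in\bL(\sH)$, the operator
$L\in\bL(\cH,\sH)$ is bounded below, and
\[
0\le R\le I,\quad \ker R=\ker(I-R)=\{0\},\quad \ran L\cap\ran R^{1/2}=\{0\}.
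\]
For a model we write
\[
J=(I-R)^{1/2},\quad \sM=\ran L,\quad R_0=R,\quad R_1=R+JP_\sM J .
\]
\end{definition}

Since $J$ commutes with $R^{1/2}$ and $f=Rf+J(Jf)$, one has
\begin{equation}\label{JR}
Jf\in\ran R^{1/2}\iff f\in\ran R^{1/2}.
\end{equation}

\begin{proposition}\label{model}
Let $\{R,L\}$ be a model. Then the operators $\wt S_k=R_k^{-1}-I$ form a special
pair. This pair realizes the function
\begin{equation}\label{modelM}
\cM(\lambda)=\lambda L^*\bigl(I-(1+\lambda)R\bigr)^{-1}L
\end{equation}
with $\Gamma=JL$, and
\begin{equation}\label{ranges}
\ran(R_0-R_\rF)^{1/2}=\sN\cap\ran R^{1/2},\quad
\ran(R_\rK-R_1)^{1/2}=\sN\cap J\sM^\perp .
\end{equation}
Every special pair with $\ker S=\{0\}$, and every function in $\sS_\rF(\cH)$,
arises from a model.
\end{proposition}
\begin{proof}
We have $D=JP_\sM J$ and $I-R_1=JP_{\sM^\perp}J$. The square roots of these
operators have the ranges $J\sM$ and $J\sM^\perp$. Hence \eqref{special} follows
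from \eqref{JR} and the injectivity of $J$, and \eqref{ranges} follows from
\eqref{short} and \eqref{krein}. The polar decomposition gives
$J\uphar\sM=D^{1/2}W$ with a unitary $W:\sM\to\sN$. For $Y=WL$ we get
$\Gamma=JL$ and
\[
Y^*\wt\cQ_0(\lambda)Y=-L^*L+(1+\lambda)L^*(I-R)\bigl(I-(1+\lambda)R\bigr)^{-1}L,
\]
which is \eqref{modelM}.

Conversely, take a special pair with $\ker S=\{0\}$ and put $R=R_0$. Since
$R_0\le R_1\le I$, a vector fixed by $R_0$ is fixed by $R_1$ and so lies in
$\ker S$. Thus $J$ is injective. From $0\le D\le J^2$ we obtain $D=JZJ$ and
$I-R_1=J(I-Z)J$ with $0\le Z\le I$. The second condition in \eqref{special} says
that $\ran Z^{1/2}\cap\ran(I-Z)^{1/2}=\{0\}$. Therefore $Z(I-Z)=0$, that is,
$Z=P_\sM$ for a subspace $\sM$. The first condition and \eqref{JR} give
$\sM\cap\ran R^{1/2}=\{0\}$. Now for any isomorphism $Y:\cH\to\sN$ the model
$\{R,W^{-1}Y\}$ produces the given pair and the function $Y^*\wt\cQ_0Y$. By
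Theorem \ref{AHthm} this covers all of $\sS_\rF(\cH)$.
\end{proof}

\section{$Q$-functions corresponding to the Friedrichs and Kre\u{\i}n extensions}

\subsection{The inverse problem}
For $\cM\in\sS_\rF(\cH)$ and $h\in\cH$ define
\begin{align*}
\sd_\rF[h]&=\lim_{x\downarrow-\infty}\omega(x,h),\\
\sd_\rK[h]&=\lim_{x\uparrow0}\omega(x,h)+(\cM(-1)^{-1}Gh,Gh),\\
\sd_0[h]&=\lim_{x\downarrow-\infty}\,\sup_{g\ne0}
\frac{|(Gh,g)|^2}{x^2(\cM'(x)g,g)} .
\end{align*}
The rank of a bounded quadratic form is the rank of its operator.

\begin{proposition}\label{forms}
These limits exist and are bounded nonnegative quadratic forms. In every
realization of $\cM$,
\begin{equation}\label{dFK}
\sd_\rF[h]=((R_0-R_\rF)\Gamma h,\Gamma h),\qquad
\sd_\rK[h]=((R_\rK-R_1)\Gamma h,\Gamma h).
\end{equation}
The ranks $n_0,n_\rF,n_\rK$ of $\sd_0,\sd_\rF,\sd_\rK$ satisfy $n_0\le n_\rF$ and
\[
n_0=\dim(\dom S)^\perp,\quad n_\rF=\rank(R_0-R_\rF),\quad
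n_\rK=\rank(R_\rK-R_1).
\]
\end{proposition}
\begin{proof}
We apply Lemma \ref{limit} with $f=\Gamma h$, noting that
$(Gh,g)=(f,\Gamma g)$. Let $\zeta=(1+x)^{-1}$. If $x\downarrow-\infty$, then
$\e=-\zeta\downarrow0$, and \eqref{diff} gives
\begin{align*}
\cM(-1)-\cM(x)&=\Gamma^*(R_0+\e I)^{-1}\Gamma,\\
(1+x)^2\cM'(x)&=\Gamma^*(R_0+\e I)^{-2}\Gamma .
\end{align*}
Hence $\sd_\rF[h]=((R_0)_\sN f,f)$ and $\sd_0[h]=((R_0^2)_\sN f,f)$. If
$x\uparrow0$, then $\e=\zeta-1\downarrow0$ and
\[
\cM(x)-\cM(-1)=\Gamma^*(I-R_0+\e I)^{-1}\Gamma,
\]
so $\omega(x,h)\to((I-R_0)_\sN f,f)$. Now \eqref{dFK} follows from
\eqref{krein} and \eqref{GD}.

If $F\ge0$ and $\ran F\subset\sN=\cran\Gamma$, then $\Gamma^*F\Gamma$ and $F$
have the same rank. This gives the formulas for $n_\rF$ and $n_\rK$. By
\eqref{short} it also gives
\begin{equation}\label{n0}
n_0=\dim(\sN\cap\ran R_0)\le\dim(\sN\cap\ran R_0^{1/2})=n_\rF .
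\end{equation}
Finally $\dom S=R_0\sN^\perp$, so $R_0$ maps $(\dom S)^\perp$ bijectively onto
$\sN\cap\ran R_0$.
\end{proof}

\begin{theorem}\label{main}
Let $\cM$ be an $\bL(\cH)$-valued function on $\dC\setminus\dR_+$. The following
statements are equivalent:
\begin{enumerate}\def\labelenumi{\rm(\roman{enumi})}
\item $\cM$ is a $Q_\rF$-function of a closed densely defined nonnegative
operator;
\item the values of $\cM$ are boundedly invertible, and $-\cM^{-1}$ is a
$Q_\rK$-function of such an operator;
\item $\cM$ belongs to $\sS_\rF(\cH)$ and satisfies {\rm(5)} and {\rm(6)};
\item $\cM$ belongs to $\sS_\rF(\cH)$, and in some (equivalently, in every) model
of $\cM$
\begin{equation}\label{geom}
\sN\cap\ran R^{1/2}=\{0\},\qquad \sN\cap J\sM^\perp=\{0\}.
\end{equation}
\end{enumerate}
If they hold, then in every realization of $\cM$ the operator $S$ is densely
defined, $\wt S_0=S_\rF$, and $\wt S_1=S_\rK$.
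\end{theorem}
\begin{proof}
(i) $\Leftrightarrow$ (ii) This follows from \eqref{allQ} and
$\wt\cQ_1=-\wt\cQ_0^{-1}$.

(i) $\Rightarrow$ (iii) By \eqref{allQ}, $\cM$ is realized by a pair
$\{S_\rF,S_\rK\}$. So $\cM\in\sS_\rF(\cH)$, and $\sd_\rF=\sd_\rK=0$ by
\eqref{dFK}. These equalities are (5) and (6).

(iii) $\Rightarrow$ (i) Here $n_\rF=n_\rK=0$, and hence $n_0=0$. Proposition
\ref{forms} yields the last assertion of the theorem. A realization exists by
Theorem \ref{AHthm}, and \eqref{allQ} gives (i).

(iii) $\Leftrightarrow$ (iv) By \eqref{ranges}, in any model \eqref{geom} means
that $n_\rF=n_\rK=0$.
\end{proof}

Since $\ran J=\ran\Gamma\dotplus J\sM^\perp$ and $\ran\Gamma\subset\sN$, the
second equality in \eqref{geom} is equivalent to
\begin{equation}\label{geom2}
\sN\cap\ran J=\ran\Gamma .
\end{equation}

\begin{remark}\label{old}
If $\IM\cM(i)$ is positive definite, then $\Gamma$ is bounded below by
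\eqref{ImG}. So $\sN=J\sM$, and \eqref{geom} holds automatically. This is the
sufficient condition of \cite[Theorem 6.4]{AH}. It always holds when
$\dim\cH<\infty$.
\end{remark}

The same two conditions settle the inverse problem of \cite{KrO}. Let
$\sS_\mu(\sN)$ be the class of $\bL(\sN)$-valued Herglotz--Nevanlinna functions
$Q$, holomorphic off $[-1,1]$, such that $Q(\infty)=I$, $Q(z)\to0$ strongly as
$z\downarrow1$, and $(Q(z)h,h)\to\infty$ as $z\uparrow-1$ for $h\ne0$. By
\cite{AHS} (see \cite[Theorem 5.1]{AH}) each such function has the form
\begin{equation}\label{Qmu}
Q(z)=I_\sN+(B_1-B_0)^{1/2}(B_0-zI)^{-1}(B_1-B_0)^{1/2}\uphar\sN,
\end{equation}
where $B_0\le B_1$ are selfadjoint contractive extensions of a Hermitian
contraction $B$, and $\ker(B_1-B_0)=\dom B=\sH\ominus\sN$. One calls $Q$ the
$Q_\mu$-function of $B$ if $B_0$ and $B_1$ are the smallest and the largest of
these extensions.

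\begin{corollary}
A function $Q\in\sS_\mu(\sN)$ is a $Q_\mu$-function if and only if
$\cM(\lambda)=-Q\bigl(\frac{1-\lambda}{1+\lambda}\bigr)$ satisfies {\rm(5)} and
{\rm(6)}.
\end{corollary}
\begin{proof}
For any representation \eqref{Qmu} put $R_k=(I+B_k)/2$ and
$\Gamma=(R_1-R_0)^{1/2}\uphar\sN$. Then \eqref{diff} and \eqref{GD} hold. The
proof of \eqref{dFK} did not use the injectivity of $R_0$, so \eqref{dFK} is
valid for the relation $S=2(I+B)^{-1}-I$. Thus (5) and (6) hold exactly when
$B_0=2R_\rF-I$ and $B_1=2R_\rK-I$, and these are the extreme extensions of $B$.
\end{proof}

\subsection{Construction of functions with prescribed ranks}
A countable orthogonal sum of special pairs is special, and shorted operators
split over orthogonal sums. Hence, if $\cM_j\in\sS_\rF(\cH_j)$ and the operators
$\cM_j(-1)$ and $\cM_j(-1)^{-1}$ are uniformly bounded, then
$\bigoplus\cM_j\in\sS_\rF(\bigoplus\cH_j)$ and the numbers $n_0,n_\rF,n_\rK$ add.
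In particular, by Remark \ref{old},
\begin{equation}\label{power}
\cM^\circ(\lambda)=-\diag\bigl((-\lambda)^{1/(n+1)}\bigr)_{n\ge1}
\end{equation}
is a $Q_\rF$-function in $\ell^2$. For it $G=\diag(1/(n+1))$, so it is not
covered by the sufficient condition of \cite{AH}.

\begin{theorem}\label{triples}
Let $\dim\cH=\infty$. Every triple in $\{0,1,\dots,\infty\}^3$ whose first entry
does not exceed the second is equal to $(n_0,n_\rF,n_\rK)$ for some
$\cM\in\sS_\rF(\cH)$.
\end{theorem}
\begin{proof}
The function $\cM^\circ$ gives $(0,0,0)$. By additivity it suffices to find
special pairs with the triples $(0,0,1)$, $(0,1,0)$, and $(1,1,0)$.

Let $S$ be the densely defined operator in a realization of $\cM^\circ$. Then
$C=R_\rK-R_\rF=\Gamma\Gamma^*$ is injective on $\sN$, and $\ran C^{1/2}$ is not
closed. Choose a unit vector $y\in\sN\setminus\ran C^{1/2}$ and put
\[
f=C^{1/2}y,\qquad D=C-(\cdot,f)f=C^{1/2}P_{\sN\ominus\dC y}C^{1/2}.
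\]
By the choice of $y$, the operator $D$ is injective on $\sN$. Also
$\ran D^{1/2}=C^{1/2}(\sN\ominus\dC y)$ does not contain $f$. Let $\{R_0,R_1\}$ be
either $\{R_\rF,R_\rF+D\}$ or $\{R_\rK-D,R_\rK\}$. By \eqref{short} and
\eqref{krein}, both $\sN\cap\ran R_0^{1/2}$ and $\sN\cap\ran(I-R_1)^{1/2}$ lie in
$\dC f$. Hence \eqref{special} holds, and the triples are $(0,0,1)$ and
$(0,1,0)$.

Now regard $S$ as a nondensely defined operator in $\sH\oplus\dC$. Then $\sN$,
$R_\rF$, $R_\rK$ become $\sN\oplus\dC$, $R_\rF\oplus0$, $R_\rK\oplus1$. Repeat the
second construction with $2^{-1/2}(y\oplus1)$ in place of $y$. The last component
of the new vector $f$ is not zero, so $R_0=(R_\rF\oplus0)+(\cdot,f)f$ is
injective. We obtain a special pair with the triple $(1,1,0)$.
\end{proof}

\section{Perturbations of $Q$-functions by a simple pole}

\subsection{Residues of trace class and of finite rank}
For $\cM\in\sS_\rF(\cH)$, $t>0$, and a nonnegative $T\in\bL(\cH)$ put
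\[
\cM_{t,T}(\lambda)=\cM(\lambda)+\frac{\lambda}{t-\lambda}\,T .
\]
Fix a model $\{R,L\}$ of $\cM$ and let $\cZ=\ran R^{1/2}\cup J\sM^\perp$. By
Theorem \ref{main}, $\cM$ is a $Q_\rF$-function if and only if
$\sN\cap\cZ=\{0\}$.

\begin{lemma}\label{graph}
Let $T=X^*X$ with $X\in\bL(\cH,\sK)$, and let $\cG$ be the closure in
$\sH\oplus\sK$ of $\{\Gamma h\oplus Xh:h\in\cH\}$. Then
$\cM_{t,T}\in\sS_\rF(\cH)$. It is a $Q_\rF$-function if and only if $\cG$
contains no nonzero vector $f\oplus k$ with $f\in\cZ$. If $\cG$ contains a
nonzero vector $0\oplus k$, then $n_0\geq1$ for $\cM_{t,T}$.
\end{lemma}
\begin{proof}
Put $\wh R=R\oplus(1+t)^{-1}I_\sK$ and $\wh Lh=Lh\oplus(1+t)^{-1/2}Xh$. Then
\[
\ran\wh R^{1/2}=\ran R^{1/2}\oplus\sK,\qquad \ran\wh J=\ran J\oplus\sK .
\]
So $\{\wh R,\wh L\}$ is a model, and its function \eqref{modelM} is $\cM_{t,T}$.
Moreover, $\wh\Gamma h=\Gamma h\oplus cXh$ with $c=t^{1/2}/(1+t)$. Hence
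$\wh\sN$ is $\cG$ with the second component multiplied by $c$.

For this model the first equality in \eqref{geom} says that $\cG$ has no nonzero
vector with $f\in\ran R^{1/2}$. Equality \eqref{geom2} says that each vector of
$\cG$ with $f\in\ran J$ has the form $\Gamma h\oplus Xh$. Since
$\ran J=\ran\Gamma\dotplus J\sM^\perp$ and $\Gamma$ is injective, this holds
exactly when $\cG$ has no nonzero vector with $f\in J\sM^\perp$. The last
assertion follows from \eqref{n0}, because $0\oplus ck\in\wh\sN\cap\ran\wh R$.
\end{proof}

\begin{theorem}\label{repair}
Let $\cM\in\sS_\rF(\cH)$ and let $\e_1,\e_2,\dots$ be positive numbers. There is
a trace class operator $T\ge0$ with $s_n(T)\le\e_n$ for all $n$ such that, for
every $t>0$, $\cM_{t,T}$ is a $Q_\rF$-function of a closed densely defined
nonnegative operator.
\end{theorem}
\begin{proof}
Let $\sH_1=\sH$, $\sH_2=\sM^\perp$, and define $A_i\in\bL(\sH_i,\sH)$ by
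$A_1=R^{1/2}$, $A_2=J\uphar\sM^\perp$. Thus $\cZ=\ran A_1\cup\ran A_2$. The
operators $\Gamma$ and $A_i$ are injective and $\ran\Gamma\cap\ran A_i=\{0\}$.
Hence $h\oplus y\mapsto\Gamma h+A_iy$ is injective. Its adjoint
$w\mapsto\Gamma^*w\oplus A_i^*w$ therefore has dense range in $\cH\oplus\sH_i$.

Put $\delta_j=2^{-j}\min\{\e_1,\dots,\e_j\}$. Approximating vectors of the form
$0\oplus y$, we can choose $w_j\in\sH$ with $\|\Gamma^*w_j\|^2\le\delta_j$ in
such a way that $\{A_1^*w_j: j\text{ odd}\}$ is dense in $\sH_1$ and
$\{A_2^*w_j: j\text{ even}\}$ is dense in $\sH_2$. Define $X:\cH\to\ell^2$ and
$T$ by
\[
Xh=\bigl((\Gamma h,w_j)\bigr)_{j\ge1},\qquad
T=X^*X=\sum_{j\ge1}(\cdot,\Gamma^*w_j)\Gamma^*w_j .
\]
Then $T$ is of trace class and $s_n(T)\le\sum_{j\ge n}\delta_j\le\e_n$.

Let $f\oplus k\in\cG$. By continuity $k_j=(f,w_j)$ for all $j$. If $f=A_iy$, then
the sequence $(y,A_i^*w_j)=k_j$ is bounded. A nonzero continuous functional is
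unbounded on every dense set, so $y=0$. Hence $f=0$ and $k=0$, and Lemma
\ref{graph} applies.
\end{proof}

The next theorem shows that $T$ cannot be taken of finite rank unless $\cM$ is
already a $Q_\rF$-function.

\begin{theorem}\label{finite}
Let $\cM\in\sS_\rF(\cH)$, let $t>0$, and let $T\ge0$ have finite rank. Then
$\cM_{t,T}$ is a $Q_\rF$-function if and only if $\cM$ is a $Q_\rF$-function and
\begin{equation}\label{incl}
\ran T\subset\ran G^{1/2}.
\end{equation}
If \eqref{incl} fails, then $\cM_{t,T}$ has no realization with a densely defined
$S$.
\end{theorem}
\begin{proof}
Take $\sK=\ran T$ and $X=T^{1/2}$. As $\dim\sK<\infty$, the sum
$\cG+(\{0\}\oplus\sK)$ is closed. So the projection of $\cG$ to $\sH$ is closed,
and hence it equals $\sN$. By the closed graph theorem, $\cG$ contains no nonzero
vector $0\oplus k$ if and only if $X=Z\Gamma$ for some $Z\in\bL(\sN,\sK)$. By the
Douglas theorem this is equivalent to $\ran X^*\subset\ran\Gamma^*$, which is
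\eqref{incl}.

If \eqref{incl} fails, Lemma \ref{graph} gives $n_0\ge1$. If it holds, then $\cG$
is the graph of $Z$, and the criterion of Lemma \ref{graph} reduces to
$\sN\cap\cZ=\{0\}$.
\end{proof}

For instance, let $v=(1/(n+1))_{n\ge1}\in\ell^2$. Then
\[
\cM^\circ(\lambda)+\frac{\lambda}{1-\lambda}\,(\cdot,v)v
\]
is an explicit function which satisfies (1)--(4) and is not a $Q_\rF$-function.

\begin{corollary}\label{interior}
Give $\sS_\rF(\cH)$ the topology of norm convergence, uniform on compact subsets
of $\dC\setminus\dR_+$. The $Q_\rF$-functions form a dense subset. Its interior
consists exactly of those $\cM$ for which $\IM\cM(i)$ is positive definite.
\end{corollary}
\begin{proof}
Density follows from Theorem \ref{repair}. The functions with positive definite
$\IM\cM(i)$ form an open set, and they are $Q_\rF$-functions by Remark \ref{old}.
For any other $\cM$ there is $v\notin\ran G^{1/2}$, by \eqref{ImG}. Apply Theorem
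\ref{finite} with $T=\e(\cdot,v)v$ and let $\e\downarrow0$.
\end{proof}

\subsection{Functions with the same asymptotic behavior}

\begin{theorem}\label{flat}
There are $\cM_1,\cM_2\in\sS_\rF(\ell^2)$ and constants $\kappa_k$ such that
$\cM_1$ is a $Q_\rF$-function, $\cM_2$ has no realization with a densely defined
$S$, and
\[
\|\cM_1(x)-\cM_2(x)\|_1\le \kappa_k|x|^k\qquad
\text{for all }x<0,\ k\in\dZ .
\]
\end{theorem}
\begin{proof}
We use the discrete solutions of the lognormal moment problem; see \cite{Ch}. For
$n\ge1$ let $\mu_n^\pm$ be the probability measure with masses proportional to
$e^{-nu^2/2}$ at the points $t=e^{nu}$, $u\in\dZ\pm\frac14$. The substitution
$u\mapsto u+k$ shows that
\begin{equation}\label{moments}
\int t^k\,d\mu_n^\pm(t)=e^{nk^2/2},\qquad k\in\dZ .
\end{equation}
Put $c_n=e^{-n^2}$, $\alpha_n=c_n/n$, and
\[
p_n^\pm(\lambda)=\int\frac{\lambda(1+t)}{t-\lambda}\,d\mu_n^\pm(t),\qquad
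m_n^\pm(\lambda)=-(-\lambda)^{\alpha_n}+c_np_n^\pm(\lambda).
\]
Then $m_n^\pm\in\sS_\rF(\dC)$ and $m_n^\pm(-1)=-1-c_n$. As in \eqref{power}, both
functions $\cM^\pm=\diag(m_n^\pm)$ are $Q_\rF$-functions. Their derivatives at
$-1$ are $G^\pm=\diag(g_n^\pm)$, where
\[
\frac{g_n^\pm}{c_n}=\frac1n+\int\frac{t}{1+t}\,d\mu_n^\pm(t).
\]
The mass of $\mu_n^\pm$ at $e^{\pm n/4}$ tends to $1$. So $g_n^+/c_n\to1$ and
$g_n^-/c_n\to0$. By the Douglas theorem there is a vector
$v\in\ran(G^+)^{1/2}\setminus\ran(G^-)^{1/2}$. Let $T=(\cdot,v)v$,
$\cM_1=\cM^+_{1,T}$, and $\cM_2=\cM^-_{1,T}$. Theorem \ref{finite} gives the first
two assertions.

For $x<0$ and $k\in\dZ$ the function $(1-(x/t)^k)/(t-x)$ is a Laurent polynomial
in $t$. Hence \eqref{moments} yields
\begin{align*}
|p_n^+(x)-p_n^-(x)|
&=\left|\int\frac{x(1+t)}{t-x}\Bigl(\frac xt\Bigr)^k
d(\mu_n^+-\mu_n^-)(t)\right|\\
&\le2|x|^k\bigl(e^{nk^2/2}+e^{n(k-1)^2/2}\bigr).
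\end{align*}
Multiplying by $c_n$ and summing over $n$ completes the proof.
\end{proof}

\section{Perturbations of special pairs of nonnegative selfadjoint operators}

Adding a pole enlarges the space $\sH$. In this section both $\sH$ and $\wt S_0$
are kept. As in the Weyl--von Neumann theorem \cite[Chapter X]{Ka}, the
perturbation is a sum of successive corrections of finite rank.

\begin{theorem}\label{WvN}
Let $\{\wt S_0,\wt S_1\}$ be a special pair in $\sH$ and let $\e_1,\e_2,\dots$ be
positive numbers. There is a closed densely defined nonnegative operator $S'$ in
$\sH$ such that $S'_\rF\cap S'_\rK=S'$, $S'_\rF=\wt S_0$, and
\[
\Delta=(S'_\rK+I)^{-1}-(\wt S_1+I)^{-1}
\]
is of trace class with $s_n(\Delta)\le\e_n$ for all $n$.
\end{theorem}
\begin{proof}
The subspace $\ker S$ reduces $\wt S_0$ and $\wt S_1$, and on it we may take
$S'=0$. So assume that $\ker S=\{0\}$ and let $\{R,L\}$ be a model of the pair.
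Put
\[
\sL=\sM^\perp,\qquad \delta_k=2^{-k-1}\min\{1,\e_1,\dots,\e_{2k}\}.
\]
Fix dense sequences $\{l_j\}$ in $\sL$ and $\{y_j\}$ in $\sH$. Starting from
$U_0=I$ and $\sF_0=\{0\}$, we construct operators $U_k$ and increasing
finite-dimensional subspaces $\sF_k\subset\sL$ such that
\begin{enumerate}\def\labelenumi{\rm(\alph{enumi})}
\item $U_k=U_{k-1}+(\cdot,b_k)a_k$, where $b_k\in\ran R^{1/2}$,
$b_k\perp\sF_{k-1}$, and $\|a_k\|\,\|b_k\|\le\delta_k$;
\item $U_k\sF_k\subset\ran J$;
\item $l_j\in\sF_{2j-1}$;
\item there is $w_j\in\sH$ with $Jw_j\in U_{2j}\sF_{2j}$ and
$\|R^{1/2}w_j-y_j\|\le1/j$.
\end{enumerate}

Suppose that $V=U_{k-1}$ and $\sF=\sF_{k-1}$ have been constructed. By (a),
$\|V-I\|\le1/2$ and $V^*$ leaves $\ran R^{1/2}$ invariant. If
$z\perp R^{1/2}V\sL$, then $V^*R^{1/2}z\in\sM\cap\ran R^{1/2}=\{0\}$, so $z=0$.
Thus
\begin{equation}\label{dense}
R^{1/2}V\sL\ \text{ is dense in }\sH .
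\end{equation}
Each step either changes nothing ($a_k=b_k=0$, $\sF_k=\sF$), or uses vectors $u$
and $a$ with
\begin{equation}\label{move}
u\in\sL\setminus\sF,\qquad Vu+a\in\ran J,\qquad
2\|a\|\le\delta_k\,\dist(u,\sF).
\end{equation}
In the latter case we argue as follows. Since $\ran R^{1/2}$ is dense and
$\dim\sF<\infty$, the set $\ran R^{1/2}\cap\sF^\perp$ is dense in $\sF^\perp$. So
it contains a vector $b_k$ with $(u,b_k)=1$ and $\|b_k\|\le2/\dist(u,\sF)$. Put
$a_k=a$ and $\sF_k=\sF+\dC u$. Then $U_ku=Vu+a$, and (a), (b) hold.

Let $k=2j-1$. If $l_j\in\sF$, change nothing. Otherwise take $u=l_j$. A vector $a$
satisfying \eqref{move} exists because $\ran J$ is dense. This gives (c).

Let $k=2j$. For $u\in\sL$ put
\[
r=R^{1/2}Vu-Jy_j,\qquad w=JVu+R^{1/2}y_j .
\]
From $R+J^2=I$ it follows that
\begin{equation}\label{w}
Jw=Vu-R^{1/2}r,\qquad R^{1/2}w=y_j+Jr .
\end{equation}
If $r=0$ for some $u\in\sF$, change nothing and take $w_j=w$. Otherwise
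$\rho=\dist(Jy_j,R^{1/2}V\sF)>0$. By \eqref{dense} we can choose $u\in\sL$ with
\[
\|r\|\le\min\{1/j,\ \delta_k\rho/6\}.
\]
Then $\frac32\dist(u,\sF)\ge\rho-\|r\|\ge\rho/2$. Hence \eqref{move} holds with
$a=-R^{1/2}r$, and \eqref{w} gives (d) with $w_j=w$. This completes the
construction.

The operators $U_k$ converge in norm to an operator $U$ with $\|U-I\|\le1/2$, and
$U=U_k$ on $\sF_k$. Put
\[
\sM'=(U\sL)^\perp,\quad \sN'=\overline{J\sM'},\quad
\sE=\sH\ominus\sN'=\{w: Jw\in U\sL\}.
\]
By (d), $R^{1/2}\sE$ is dense in $\sH$. Therefore $R^{1/2}z\in\sN'$ implies $z=0$.
By (b) and (c), $J\sE$ is dense in $U\sL$. Therefore $Jz\in\sN'$ implies
$z\in\sM'$. Thus $\sM'$ and $\sN'$ satisfy \eqref{geom}. In particular
$\sM'\cap\ran R^{1/2}=\{0\}$ by \eqref{JR}, so $R$ and the embedding of $\sM'$
form a model. By Theorem \ref{main} its special pair is $\{S'_\rF,S'_\rK\}$, where
the intersection $S'$ of the pair is densely defined. Clearly $S'_\rF=\wt S_0$
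and
\[
\Delta=J(P_{\sM'}-P_\sM)J=J(P_\sL-P_{U\sL})J .
\]

It remains to estimate the singular numbers. The subspaces $\sL$ and $U_k\sL$ both
contain $\sL\cap\{b_1,\dots,b_k\}^\perp$ with codimension at most $k$. So
$P_\sL-P_{U_k\sL}$ has rank at most $2k$. Since $\|U^{-1}\|\le 2$ and
$\|U_k^{-1}\|\le2$, a unit vector in either of the subspaces $U\sL$, $U_k\sL$ lies
within $2\|U-U_k\|$ of the other. Consequently, for $k\ge0$,
\begin{align*}
s_{2k+2}(\Delta)\le s_{2k+1}(\Delta)&\le\|P_{U\sL}-P_{U_k\sL}\|\\
&\le2\sum_{j>k}\delta_j\le2^{-k}\min\{1,\e_{2k+1},\e_{2k+2}\}.
\end{align*}
The theorem is proved.
\end{proof}

\begin{remark}
Theorem \ref{WvN} applies even to the special pairs with
$\dom\wt S_0\cap\dom\wt S_1=\{0\}$ constructed in \cite[Corollary 4.2]{AH}. For
them $\Delta$ cannot have finite rank. Indeed, $R_1-R_0$ is then injective, and
$\Delta$ coincides with $R_0-R_1$ on the infinite-dimensional subspace
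$\ran(S'+I)$.
\end{remark}

\end{document}
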